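\documentclass[11pt,letterpaper]{article}
\usepackage{fullpage}
\usepackage{times}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{natbib}
\usepackage{algorithm}
\usepackage{algpseudocode}
\usepackage[hidelinks]{hyperref}
\algnotext{EndIf}
\algnotext{EndWhile}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}

\newcommand{\bfA}{\mathbf{A}}
\newcommand{\NW}{\text{\normalfont NW}}
\newcommand{\efx}{\text{\normalfont EFX}}

\title{\bf Maximum Nash Welfare Implies EFX for Two Values:\\ A Proof by One Transfer}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We revisit the fair allocation of indivisible goods to additive agents whose values for the goods come from a common set of two numbers. Amanatidis, Birmpas, Filos-Ratsikas, Hollender and Voudouris proved that, in this setting, every allocation of maximum Nash welfare (MNW) is envy-free up to any good (EFX). We give a half-page proof of their theorem that uses no earlier result and also covers zero values and zero Nash welfare. For each pair of agents, the proof considers the transfer of just one good. It therefore applies to local optima of the Nash welfare as well, provided that the values are positive, and this yields a short new proof that EFX allocations for two values can be computed in polynomial time.
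\end{abstract}

\section{Introduction}
\label{sec:intro}

In \emph{fair division} with indivisible goods, it is often impossible to give every agent a bundle that she likes at least as much as all the others. A central relaxation of this requirement is \emph{envy-freeness up to any good} (EFX) \citep{GMT14,CKMPSW19}, which asks that any envy disappear when an arbitrary good is removed from the envied bundle. Whether EFX allocations always exist for additive valuations is an open problem.

A different route to fairness is to maximize the \emph{Nash welfare}, the product of the values that the agents receive. \citet{CKMPSW19} showed that a maximum Nash welfare (MNW) allocation is always \emph{envy-free up to one good} (EF1), meaning that envy disappears when a suitably chosen good is removed. Such an allocation need not be EFX. However, \citet{ABFHV21} proved that it is EFX in \emph{2-value instances}, where all values lie in a set $\{a,b\}$. The purpose of this note is to give a simple proof of that theorem.

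\subsection{Our contribution}

We work with the stronger variant of EFX, denoted by $\efx_0$, in which the removed good may be worthless to the envious agent.

\begin{itemize}
\item We reprove that every MNW allocation of a 2-value instance is $\efx_0$ (Theorem~\ref{thm:main}). The proof rests on one observation. Compare an agent $i$ with the owner $j$ of a bundle. When there are only two values, \emph{a single good $g$ in the bundle both minimizes $v_j(g)$ and maximizes the ratio $v_i(g)/v_j(g)$}. Moving this good to $i$ does not increase the Nash welfare, and the $\efx_0$ condition follows in one line.

\item For positive values, the same proof shows that an allocation of positive Nash welfare is $\efx_0$ as soon as no transfer of one good increases that welfare (Corollary~\ref{cor:local}). We deduce that, after rounding $a$ and $b$, plain local search finds an $\efx_0$ allocation of any 2-value instance in polynomial time (Theorem~\ref{thm:alg}). This recovers the polynomial-time result of \citet{ABFHV21} without matchings or freezing, though with a larger running time.
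\end{itemize}

\subsection{Related work}

We discuss only the closest work, and refer to \citet{survey23} for a survey.

The original proof of Theorem~\ref{thm:main} \citep[Theorems~3.1 and~3.2 of the arXiv version]{ABFHV21} treats binary values and positive values separately, and both parts invoke the EF1 theorem. The binary part splits further according to whether the Nash welfare is zero. The positive part sorts the goods into four types and branches on the types present in the two bundles; it analyzes three different transfers, as well as swaps of goods. Our proof needs one transfer, no swaps, and no information about the envious agent's bundle beyond its value. We know of no other proof of the full theorem. The binary case has been extended to dichotomous submodular valuations by \citet{BEF21}.

Two of our ingredients have clear precedents. Transferring a good with the best ratio of values is the idea behind the EF1 proof of \citet{CKMPSW19}, and the inequality that results is standard. It is used, for example, by \citet{LWZ26}, and by \citet{AKMV26}, who apply it to local optima of a penalized Nash welfare. Our observation about ratios has a counterpart in market algorithms for 2-value instances: \citet[Observation~1]{LZ26} note that if an expensive good has maximum value per unit of price for an agent, then so does every cheap good. What we add is a choice of the transferred good that makes the argument for EF1 deliver $\efx_0$ directly.

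On the algorithmic side, \citet{ABFHV21} compute $\efx_0$ allocations with their \textsc{Match\&Freeze} algorithm. Maximizing the Nash welfare is hard in general even for two values \citep{Akrami22}, but EFX and Pareto optimality can be achieved together in polynomial time; see \citet{GM21}, \citet{Bu24} and \citet{LZ26}, the last of which corrects the algorithm of the first. If each agent has her own pair of values, then EFX allocations still exist \citep{JT25,BMP25}, whereas MNW allocations are only guaranteed to be $2/3$-approximately EFX \citep{LWZ26}.

\section{Preliminaries and Notation}
\label{sec:prelim}

An instance consists of a set $N$ of $n$ \emph{agents}, a set $M$ of $m$ \emph{goods}, and a value $v_i(g)\ge 0$ for each $i\in N$ and $g\in M$. Valuations are \emph{additive}: $v_i(S)=\sum_{g\in S}v_i(g)$ for $S\subseteq M$. In a \emph{2-value instance} there are real numbers $a>b\ge 0$ such that $v_i(g)\in\{a,b\}$ for all $i$ and $g$. An \emph{allocation} $\bfA=(A_i)_{i\in N}$ partitions $M$ into bundles, some of which may be empty. We call $v_i(A_i)$ the \emph{value of agent $i$}.

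\begin{defn}
An allocation $\bfA$ is $\efx_0$ if $v_i(A_i)\ge v_i(A_j\setminus\{h\})$ for all distinct $i,j\in N$ and all $h\in A_j$. It is $\efx$ if this holds whenever $v_i(h)>0$.
\end{defn}

The \emph{Nash welfare} of $\bfA$ is $\NW(\bfA)=\prod_{i\in N}v_i(A_i)$. This product may vanish for every allocation, and it ignores the \emph{zero-valued} goods, which have value $0$ for all agents. We handle both issues with the conventions of \citet{CKMPSW19} and \citet{ABFHV21}.

\begin{defn}\label{def:mnw}
An allocation is an \emph{MNW allocation} if
\begin{enumerate}
\item[(i)] the number of agents with positive value is as large as possible;
\item[(ii)] subject to (i), the product of the values of these agents is as large as possible;
\item[(iii)] any agent who holds a zero-valued good has the least value among all agents.
\end{enumerate}
\end{defn}

If positive Nash welfare is attainable, then (i) and (ii) simply say that $\NW$ is maximized. Zero-valued goods affect nobody's value, so (iii) can always be arranged; it is vacuous when $b>0$.

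\section{Maximum Nash Welfare and EFX}
\label{sec:mnw}

We now prove the main theorem. All of the work is in Case~I below. Case~II can occur only when $b=0$, and accounts for the zero-valued goods.

\begin{theorem}[\citealp{ABFHV21}]\label{thm:main}
In a 2-value instance, every MNW allocation is $\efx_0$.
\end{theorem}

\begin{proof}
Let $\bfA$ be an MNW allocation, and fix agents $i\ne j$ and a good $h\in A_j$. Among the goods in $A_j$ that $j$ values least, let $g$ be one that $i$ values most.

\medskip
\noindent\emph{\underline{Case I:}} $v_j(g)>0$. Put $\rho=v_i(g)/v_j(g)$. We show that
\begin{equation}\label{eq:chain}
v_i(A_j\setminus\{h\})
\;\le\; \rho\, v_j(A_j\setminus\{h\})
\;\le\; \rho\, v_j(A_j\setminus\{g\})
\;\le\; v_i(A_i).
\end{equation}

For the first inequality, we check that $v_i(x)\le\rho\,v_j(x)$ for each $x\in A_j$. If $v_i(x)\le v_i(g)$, then $v_i(x)\le \rho\,v_j(g)\le\rho\,v_j(x)$. If $v_i(x)>v_i(g)$, then the choice of $g$ forces $v_j(x)>v_j(g)$ too. Hence both agents value $x$ at $a$ and $g$ at $b$, so $\rho=1$ and $v_i(x)=v_j(x)$.

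The second inequality holds because $v_j(g)\le v_j(h)$.

The third is trivial if its left side is zero. Otherwise, move $g$ from $j$ to $i$. Both agents now have positive value, so by (i) they both did before, and by (ii) the product of their values has not grown:
\begin{equation}\label{eq:move}
\bigl(v_i(A_i)+v_i(g)\bigr)\cdot v_j(A_j\setminus\{g\})
\;\le\;
v_i(A_i)\cdot\bigl(v_j(A_j\setminus\{g\})+v_j(g)\bigr).
\end{equation}
Cancelling the common term and dividing by $v_j(g)$ gives the third inequality.

\medskip
\noindent\emph{\underline{Case II:}} $v_j(g)=0$, and so $b=0$. Any good in $A_j$ that $j$ values at $0$ is zero-valued, since otherwise giving it to an agent who values it would contradict (i) or (ii). All other goods in $A_j$ are worth $a$ to $j$, so $v_i(A_j)\le v_j(A_j)$. Since $j$ holds the zero-valued good $g$, (iii) gives $v_j(A_j)\le v_i(A_i)$. Thus $v_i(A_j\setminus\{h\})\le v_i(A_j)\le v_i(A_i)$.
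\end{proof}

When the values are positive, the proof uses much less than global optimality. Call an allocation \emph{locally optimal} if its Nash welfare is positive and cannot be increased by moving one good to another agent.

\begin{corollary}\label{cor:local}
In a 2-value instance with $b>0$, every locally optimal allocation is $\efx_0$.
\end{corollary}

\begin{proof}
Only Case~I arises. There, optimality is needed only for \eqref{eq:move}. This inequality follows from local optimality, because the values of the other agents are positive and do not change when $g$ is moved.
\end{proof}

Case~I uses the restriction to two values only for the first inequality in \eqref{eq:chain}. With three values, this is the step that fails. Consider the following instance of \citet{ABFHV21}, for small $\varepsilon>0$:
\begin{center}
\begin{tabular}{c|ccc}
 & $g_1$ & $g_2$ & $g_3$\\ \hline
agent $1$ & $1-\varepsilon$ & $1$ & $1+\varepsilon$\\
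agent $2$ & $1$ & $1-\varepsilon$ & $1+\varepsilon$
\end{tabular}
\end{center}
The allocation $(\{g_2\},\{g_1,g_3\})$ is MNW, yet agent $1$ prefers $\{g_3\}$ to her own bundle. In the bundle of agent $2$, the good that she values least is $g_1$, while the ratio $v_1/v_2$ is largest at $g_3$.

\section{Computing EFX Allocations for 2-Value Instances}
\label{sec:alg}

Corollary~\ref{cor:local} suggests moving one good at a time for as long as the Nash welfare increases. To bound the number of moves, and to include the case $b=0$, Algorithm~\ref{alg:move} first replaces $a$ and $b$ by small positive integers. Replacing numbers by small ones while preserving the signs of short integer combinations is a classical device \citep{FT87}; for two numbers, the mediant of two Farey fractions suffices. Let $F$ be the set of fractions in $[0,1]$ with denominator at most $m$, written in lowest terms.

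\begin{algorithm}[ht]
\caption{\textsc{Round\&Move}}\label{alg:move}
\begin{algorithmic}[1]
\State Input: a 2-value instance with rational values $a>b\ge0$
\If{$m\le n$} \Return an allocation with at most one good per agent.
\EndIf
\State Find consecutive elements $k/\ell$ and $k'/\ell'$ of $F$ with $k/\ell\le b/a<k'/\ell'$.
\State Replace every value $a$ by $p=\ell+\ell'$ and every value $b$ by $q=k+k'$.
\State Let $\bfA$ be any allocation with no empty bundle.
\While{moving some good to another agent increases $\NW(\bfA)$ under the new values}
\State Make such a move.
\EndWhile
\State \Return $\bfA$.
\end{algorithmic}
\end{algorithm}

\begin{theorem}\label{thm:alg}
On every 2-value instance, \textsc{Round\&Move} runs in polynomial time and returns an $\efx_0$ allocation.
\end{theorem}

\begin{proof}
The claim is immediate if $m\le n$, so let $m>n$. The mediant $q/p$ lies strictly between $k/\ell$ and $k'/\ell'$. In particular, $1\le q<p\le 2m$.

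\medskip
\noindent\emph{\underline{Running time.}} The set $F$ has $O(m^2)$ elements, so the rounding takes polynomial time. Under the new values, the Nash welfare starts positive and only increases, so the value of each agent is always an integer in $[1,2m^2]$. A move replaces the product of two such values, which is at most $4m^4$, by a larger integer. It therefore multiplies the Nash welfare by at least $1+1/(4m^4)$. As the Nash welfare stays in $[1,(2m^2)^n]$, there are $O(nm^4\log m)$ moves, and each is found by testing at most $nm$ candidates.

\medskip
\noindent\emph{\underline{Correctness.}} By Corollary~\ref{cor:local}, the output is $\efx_0$ for the new values. Fix $i\ne j$ and $h\in A_j$. Counting the goods of each value, we obtain integers $s,t\in[-m,m]$ such that $v_i(A_i)-v_i(A_j\setminus\{h\})$ equals $sa+tb$ under the old values and $sp+tq$ under the new ones. Thus the function $f(z)=s+tz$ is non-negative at $q/p$. Either $f$ is constant, or its only root is $-s/t$, which cannot lie strictly between consecutive elements of $F$. In both cases $f$ is non-negative on all of $[k/\ell,\,k'/\ell']$. This interval contains $b/a$, and so $sa+tb\ge0$.
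\end{proof}

\section{Directions for Future Work}
\label{sec:open}

For two positive values, the EFX guarantee of the Nash welfare is a consequence of optimality under single transfers. This raises two questions about local search. First, our bound on the number of moves is crude and depends on rounding. Is there a natural rule for choosing the moves that converges quickly on the original values? Second, a locally optimal allocation need not be Pareto optimal. It would be interesting to find a small set of additional moves that ensures Pareto optimality in polynomial time, with an analysis simpler than those of the known algorithms.

\end{document}
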